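\documentclass[11pt,twoside]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\id}{\operatorname{Id}}
\newcommand{\BZ}{{\bf Z}}
\newcommand{\BN}{{\bf N}}
\newcommand{\BR}{{\bf R}}
\newcommand{\be}{{\bf e}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}

\newenvironment{Pf}{\medskip \noindent {\bf Proof: }}{$\diamondsuit$ \medskip}

\begin{document}
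\title[Normal forms below the critical regularity]{Normal forms and geometric structures for contracting cocycles below the critical regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The polynomial normal form theorems for a $C^q$ contracting measurable cocycle require $q$ to exceed the ratio of the extreme Lyapunov exponents. We remove this requirement and find the exact loss of derivatives. For an explicit piecewise linear function $Q$ determined by the spectrum, there are $C^k$ coordinates in which the cocycle acts by resonance polynomials whenever $q>Q(k)$. This threshold is sharp for every spectrum. The coordinates define a geometric structure that is invariant under the whole measurable $C^k$ centralizer. In particular, for integral $k$, a contraction with $s\geq 2$ distinct exponents has a $C^k$ normal form if it is of class $C^{(s-1)(k-1)+2}$, and this is the best bound independent of the exponents.
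\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a germ of a $C^q$ contraction whose eigenvalues have moduli $e^{-a_1}>\cdots>e^{-a_s}$. When $q$ is larger than the \emph{critical regularity} $a_s/a_1$, Sternberg's method \cite{sternberg} conjugates $F$ to a polynomial, with no loss of smoothness. This condition on $q$ becomes arbitrarily demanding as the spectrum spreads out. On the other hand, Hartman \cite{hartman} showed that a $C^{1,1}$ contraction is $C^1$ linearizable, whatever its spectrum.

We determine what happens between these two theorems, for measurable cocycles of contractions. As far as we know, the answer in arbitrary dimension is new even for a single map.

\subsection{Earlier work on normal forms and their regularity}

Nonstationary normal forms for uniform contractions with narrow band spectrum are due to Guysinsky and Katok \cite{gk}. Feres \cite{feres} recast them as geometric structures, and \cite{kalinin} is a recent account. In the measurable setting, Li and Lu \cite{lilu} treated $C^\infty$ cocycles.

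Our starting point is the main theorem of Melnick \cite{melnick}. It concerns cocycles over a flow whose $C^q$ norms are log-integrable, where $q \geq \lfloor a_s/a_1\rfloor+1$ and the Lyapunov exponents are $-a_1>\cdots>-a_s$. It provides $C^q$ charts in which the cocycle and its log-integrable centralizer act by resonance polynomials, as well as invariant filtrations with flat connections. At the same time, Kalinin and Sadovskaya \cite{ks} obtained subresonance normal forms for all real $q>a_s/a_1$, with slow growth along orbits in place of integrability, for both the cocycle and the centralizer. Brown, Eskin, Filip and Rodriguez Hertz \cite{befr} develop this theory further. All of these results stay above the critical regularity.

Below it, most work has concerned linearization in class $C^1$ or $C^{1,\beta}$. For planar contractions, Zhang and Zhang \cite{zz1,zz2} proved that $q>2-a_1/a_2$ is the sharp condition for $C^1$ linearization, and they found the best $\beta$. Tong and Li \cite{tongli} have settled the planar question for general moduli of continuity; see Stowe \cite{stowe} for higher smoothness in the plane. In arbitrary dimension, $C^{1,\beta}$ linearizations are constructed in \cite{zzj} for $C^{1,1}$ maps, and by Lu, Zhang and Zhang \cite{lzz} for $C^{1,\alpha}$ random contractions with $\alpha$ above a bound depending on the spectrum. We therefore make no claim of novelty for $C^1$ linearization or for planar maps.

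A related problem is to remove resonant monomials from a very smooth map by a $C^k$ change of variables; see \cite{bk} and the recent paper \cite{kl}. The inequalities in Samovol's condition $S(k)$ from that theory reappear below in the weight $w$.

\subsection{The method}

We solve for the chart rather than for its inverse, as in the parametrization method \cite{cfl}. The linearized equation loses derivatives in H\"older spaces, but it loses nothing in a suitable space $\cY^k$ lying between the flat $C^q$ functions and the $C^k$ functions. This space prescribes decay rates for mixed finite differences on the boxes obtained by applying the linear dynamics to the unit box. The rates are fast enough for the linearized equation to be solved by a combination of forward and backward sums. They are also subadditive, which makes the space stable under composition with $C^q$ maps. The contraction principle then applies. Resonant terms are accommodated by the familiar linear representation of resonance polynomials (see \cite{befr}). For the centralizer we use only Poincar\'e recurrence, in the spirit of the treatment of invariant tensors in \cite{melnick}.

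\subsection{Statement of results}\label{sec.results}

Let $\varphi$ be an ergodic automorphism of a Lebesgue probability space $(M,\mu)$. A measurable function $C\geq0$ is \emph{tempered} if $\ln^+ C(\varphi^n x)=o(|n|)$ as $n\to\pm\infty$, almost everywhere. This holds when $\ln^+C\in L^1$. For real $q\geq 0$, a map is $C^q$ if it has $\lfloor q\rfloor$ continuous derivatives and, when $q\notin\BN$, the last of these is locally H\"older of exponent $q-\lfloor q\rfloor$. The norm $\|\cdot\|_{q,\Omega}$ is the maximum of the corresponding suprema and H\"older constant on $\Omega$.

A \emph{tempered $C^q$ contraction} is a measurable family $\{F_x\}_{x\in M}$ of $C^q$ diffeomorphisms of a Euclidean space $V$, fixing $0$, such that:
\begin{itemize}
\item $\ln^+\|(D_0F_x)^{\pm1}\|\in L^1$, and the Lyapunov exponents of $D_0F$ are $-a_1,\ldots,-a_s$, where $0<a_1<\cdots<a_s$;
\item for some $r(x)>0$ with $1/r$ tempered, the $C^q$ norm of $F_x$ on the ball of radius $r(x)$ is tempered.
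\end{itemize}
Write $F^n_x=F_{\varphi^{n-1}x}\circ\cdots\circ F_x$, and likewise for other cocycles. The \emph{basin} $\cU_x$ is the set of $u$ for which $F^n_x(u)\to0$ exponentially fast. The \emph{$C^k$ centralizer} $Z^k(F)$ consists of the pairs $(G,\psi)$, where $\psi$ is an automorphism of $(M,\mu)$ commuting with $\varphi$, and $\{G_x\}$ is a measurable family of $C^k$ diffeomorphisms fixing $0$ with $G_{\varphi x}\circ F_x=F_{\psi x}\circ G_x$. No integrability or growth condition is placed on $G$.

Put $a=(a_1,\ldots,a_s)$. For $m\in\BR_{\geq0}^s$, let $|m|=\sum m_l$, and let $m_{>j}$ be $m$ with its first $j$ entries replaced by $0$. Given $k\geq1$, a triple $(i,j,m)$ with $1\leq i\leq s$, $2\leq j\leq s$ and $m=m_{>j}\in\BN^s$ is \emph{$k$-admissible} if
\begin{equation}\label{eqn.admissible}
a_i-m\cdot a>ka_1 \qquad\text{and}\qquad a_i-m_{>l}\cdot a\leq ka_l \quad \text{for } j\leq l\leq s.
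\end{equation}
Here $0\in\BN$. With the convention $\max\emptyset=0$, define
\begin{equation}\label{eqn.Q}
Q(k)=k+\max\left\{|m|+\frac{a_i-m\cdot a-ka_1}{a_j}\ :\ (i,j,m)\text{ is $k$-admissible}\right\}.
\end{equation}

The group $\cH^0$ of resonance polynomials and a larger group $\cG_k$ of triangular maps are defined in section \ref{sec.weights}. For $k>a_s/a_1$, the latter is the group of subresonance polynomials.

\medskip
{\bf Theorem} (see theorem \ref{thm.main}):
\emph{Let $F$ be a tempered $C^q$ contraction. Suppose $k\geq1$ and $q>Q(k)$, or else $k=q>a_s/a_1$. Then there is a measurable family of $C^k$ charts $K_x:V\to\cU_x$ in which $F$ acts by resonance polynomials. If $k>1$, then in these charts $Z^k(F)$ acts by elements of $\cG_k$, and it preserves a flag of foliations with flat connections on the successive normal bundles. If $k>a_s/a_1$, it acts by resonance polynomials.}

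\medskip
{\bf Theorem} (see theorem \ref{thm.sharp}):
\emph{Fix any exponents and multiplicities. Let $k\geq 1$ be different from the finitely many jumps of $Q$, and let $1<q<Q(k)$. There is a $C^q$ contraction with this spectrum whose germ is not $C^k$ conjugate to any $C^\infty$ germ.}

\medskip
{\bf Corollary} (see corollary \ref{cor.uniform}):
\emph{For integers $k\geq1$ and $s\geq2$, the least $q$ such that every tempered $C^q$ contraction with $s$ distinct exponents has a $C^k$ resonance normal form is $(s-1)(k-1)+2$.}

\medskip
For example, if $a=(1,10,30)$, then
$$Q(k)=1+\tfrac{29}{30}k\quad(1\leq k<3),\qquad Q(k)=3+\tfrac{9}{10}k\quad(3\leq k\leq30).$$
The theorems of \cite{melnick,ks} require $q>30$. We obtain $C^2$ charts from $q=3$, and $C^{10}$ charts from any $q>12$. For $s=2$ and $k\leq a_2/a_1$, the formula reads $Q(k)=1+k(1-a_1/a_2)$, in agreement with the planar exponents of \cite{zz1}.

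The main theorem also holds over ergodic flows whose measure is not a point mass (corollary \ref{cor.flows}). Its case $k=q$ then gives the main theorem of \cite{melnick}, with a larger centralizer. We do not decide the borderline case $q=Q(k)\leq a_s/a_1$. Nor do we compare charts at different points of one leaf of a contracted foliation, as is done in \cite{melnick,ks} above the critical regularity.

\section{Weights, polynomials, and the structure group}\label{sec.weights}

Fix a decomposition $V=W^1\oplus\cdots\oplus W^s$ into Euclidean spaces, with $\dim W^i$ the multiplicity of $-a_i$, and write $u=(u_1,\ldots,u_s)$. On any space graded in this way, we use the norm $\max_i|u_i|$, we write $B$ for the open unit ball, and we let $\Lambda^t$ act by $e^{-a_it}$ on the $i$th summand. The standard basis of $\BN^s$ is $\be_1,\ldots,\be_s$.

\subsection{The threshold and the decay rates}

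Call $k\geq 1$ \emph{exceptional} if $ka_j+\alpha\cdot a=a_i$ for some $i,j$ and $\alpha\in\BN^s$. There are finitely many exceptional values.

\begin{proposition}\label{prop.Q}
The function $Q$ is strictly increasing and right continuous, and it is continuous at nonexceptional values. Moreover $Q(1)=2-a_1/a_s$, and $Q(k)=k$ if and only if $k\geq a_s/a_1$. If $k<a_s/a_1$, the maximum in (\ref{eqn.Q}) is attained at $(s,s,0)$ or at a triple with $j<i$.
\end{proposition}

\begin{Pf}
Each triple contributes to $Q$ an affine function of $k$ of slope $1-a_1/a_j>0$. The set of admissible triples is constant near a nonexceptional $k$, and on a right neighborhood of any $k$. As $k$ increases, a triple ceases to be admissible only when $a_i-m\cdot a=ka_1$. Its contribution has then reached $k+|m|$. If $m\neq0$ and $j'$ is the least index with $m_{j'}\neq0$, then $(i,j',m_{>j'})$ is admissible at that $k$ and has the same contribution. So $Q$ has no downward jumps.

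There are admissible triples exactly when $k<a_s/a_1$, and then $(s,s,0)$ is one. An admissible triple has $m_l=0$ for $l\geq i$. If $j\geq i$, then $m=0$, and the triple contributes no more than $(s,s,0)$. For $k=1$, the case $l=i-1$ of (\ref{eqn.admissible}) rules out $j<i$.
\end{Pf}

Given $k>1$ and $d>0$, define for $\alpha\in\BN^s$
\begin{align*}
w(\alpha)&=\min_{1\leq j\leq s}\,(ka_j+\alpha_{>j}\cdot a), &
\sigma(\alpha)&=\max\{\beta\cdot a\, :\, \beta\in\BR^s,\ 0\leq\beta\leq\alpha,\ |\beta|\leq d\},\\
\nu(\alpha)&=\min\{\sigma(\alpha),w(\alpha)\}, &
\omega(\alpha)&=\min\{ka_1+\sigma(\alpha),w(\alpha)\}.
\end{align*}
The maximum defining $\sigma$ is found by filling the entries of $\beta$ from the largest index down. Note that $\omega\geq\omega(0)=ka_1$ and $\nu\leq\omega\leq ka_1+\nu$.

\begin{proposition}\label{prop.rates}
\begin{enumerate}
\item For all $\alpha,\alpha'\in\BN^s$,
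$$\nu(\alpha+\alpha')\leq\nu(\alpha)+\nu(\alpha'),\qquad \omega(\alpha+\alpha')\leq\nu(\alpha)+\omega(\alpha').$$
\item Suppose $k$ is not exceptional and $k+d>Q(k)$. Then for every $i$ and $\alpha$, either $w(\alpha)<a_i$ or $\omega(\alpha)>a_i$. In particular, $\omega(\be_i)>a_i$.
\end{enumerate}
\end{proposition}

\begin{Pf}
The function $\sigma$ is subadditive, as one sees by splitting $\beta$. So is $w$, as one sees by using the larger of the two minimizing indices. Both inequalities in (1) follow from these facts once we show
$$\omega(\alpha+\alpha')\leq w(\alpha)+\sigma(\alpha').$$
Let $w(\alpha)=ka_j+\alpha_{>j}\cdot a$. If $|\alpha'_{>j}|\leq d$, then $\sigma(\alpha')\geq\alpha'_{>j}\cdot a$, and the right side is at least $w(\alpha+\alpha')$. Otherwise, the maximizer for $\sigma(\alpha+\alpha')$ is supported on indices greater than $j$. Then $\sigma(\alpha+\alpha')\leq\alpha_{>j}\cdot a+\sigma(\alpha')$, and the right side is at least $ka_1+\sigma(\alpha+\alpha')$.

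For (2), note that $w(\alpha)\neq a_i$ and $ka_1\neq a_i$. Assume $w(\alpha)>a_i$. We must show $ka_1+\sigma(\alpha)>a_i$, and we may suppose $a_i>ka_1$. Since $ka_1+\alpha_{>1}\cdot a>a_i$, there is a largest $j\geq2$ with $ka_1+\alpha_{>j-1}\cdot a\geq a_i$. For $m=\alpha_{>j}$, the triple $(i,j,m)$ is admissible. The vector
$$\beta=m+\frac{a_i-m\cdot a-ka_1}{a_j}\,\be_j$$
satisfies $0\leq\beta\leq\alpha$, $|\beta|\leq Q(k)-k<d$ and $ka_1+\beta\cdot a=a_i$. It differs from $\alpha$, so it can be increased within the constraints defining $\sigma(\alpha)$. This gives the strict inequality. Finally, $w(\be_i)>a_i$ because $k>1$.
\end{Pf}

\subsection{Resonance polynomials}\label{sec.resonance}

A monomial of degree $\alpha_l$ in $u_l$, for each $l$, has \emph{weight} $\alpha\cdot a$. A \emph{resonance polynomial} is a polynomial map $P:V\to V$ that commutes with every $\Lambda^t$ and has invertible derivative at $0$. Thus
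$$P_i(u)=A_iu_i+p_i(u_1,\ldots,u_{i-1}),$$
where $A_i\in\GL(W^i)$ and all monomials of $p_i$ have weight $a_i$. These maps form a group $\cH^0$. Set
$$\widehat W^i=\bigoplus_{\alpha\cdot a=a_i}\Sym^{\alpha_1}W^1\otimes\cdots\otimes\Sym^{\alpha_s}W^s,\qquad \widehat V=\bigoplus_i\widehat W^i,$$
with the Euclidean structure on $\widehat W^i$ induced from the tensor powers. Let $\iota=(\iota_1,\ldots,\iota_s):V\to\widehat V$ have components $u_1^{\otimes\alpha_1}\otimes\cdots\otimes u_s^{\otimes\alpha_s}$. Let $\pi:\widehat V\to V$ be the projection onto the summands with $|\alpha|=1$. Then $\pi$ respects the gradings, $\|\pi\|\leq1$ and $\pi\circ\iota=\id$.

The coordinates of $\iota_i$ are a basis of the polynomials homogeneous of weight $a_i$, and composition with $P\in\cH^0$ preserves this space. Hence there is a unique linear map $\widehat P=\oplus\widehat P_i$ with $\iota\circ P=\widehat P\circ\iota$, and $P\mapsto\widehat P$ is a homomorphism with polynomial entries. With respect to the degree $|\alpha|$, the map $\widehat P_i$ is block triangular. Its diagonal part is $\widehat A_i$, where $A=D_0P$.

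A measurable cocycle $\{P_x\}$ in $\cH^0$ is \emph{regular} if its coefficients are tempered and its linear blocks satisfy $\|(A^n_{i,x})^{\pm1}\|\leq e^{\mp a_in+o(n)}$ as $n\to+\infty$, almost everywhere. In that case
\begin{equation}\label{eqn.growth}
\|(\widehat P^n_{i,x})^{\pm1}\|\leq e^{\mp a_in+o(n)}.
\end{equation}
Indeed, a product of the diagonal parts between times $n_1\leq n_2\leq n$, and its inverse, have norms at most $e^{\mp a_i(n_2-n_1)+o(n)}$. Expanding the triangular product, or the product of the inverses, gives polynomially many terms. Each has a bounded number of off-diagonal factors, and these have norm $e^{o(n)}$.

\subsection{The structure group}

Let $k>1$, and put $a_0=0$.

\begin{definition}
For $c\in\BR$, let $\cB_c$ be the span of the functions
$$f(u_1,\ldots,u_j)\,p(u_{j+1},\ldots,u_s),\qquad 0\leq j\leq s,$$
where $f$ is $C^k$ (a constant if $j=0$) and $p$ is a monomial of weight at most $c-ka_j$. Let $\cG_k$ be the set of maps $G:V\to V$ such that $G(0)=0$, $D_0G$ is invertible, and the coordinates of $G_i$ lie in $\cB_{a_i}$ for each $i$.
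\end{definition}

We say that a vector-valued function is in $\cB_c$ if its coordinates are. When $c<ka_1$, the space $\cB_c$ consists of the polynomials of weight at most $c$. Write $W^{\geq j}=W^j\oplus\cdots\oplus W^s$.

\begin{proposition}\label{prop.group}
The set $\cG_k$ is a group of $C^k$ diffeomorphisms, containing $\cH^0$ and preserving each $\cB_c$. It preserves the foliations parallel to the spaces $W^{\geq j}$. If
\begin{equation}\label{eqn.block}
j\leq i\qquad\text{and}\qquad a_i<\min\{a_j+a_1,\ ka_j\},
\end{equation}
then the map induced by $D_uG$ on $W^{\geq j}/W^{\geq i+1}$ is independent of $u$, for each $G\in\cG_k$.
\end{proposition}

\begin{Pf}
Assume (\ref{eqn.block}), and consider a generator $fp$ of $\cB_{a_i}$ that depends on some $u_l$ with $l\geq j$. Since $a_i<ka_j$, the dependence is through $p$. Since $a_i<a_j+a_1$, the generator is linear, and $l\leq i$. This proves the last assertion. With $j=i$, it shows that $G_i$ is the sum of an invertible linear function of $u_i$ and a function of $u_1,\ldots,u_{i-1}$. Thus $G$ is a diffeomorphism preserving the foliations.

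Taking the larger of the two indices $j$ in a product of generators shows $\cB_c\cdot\cB_{c'}\subset\cB_{c+c'}$. Also $f(G_1,\ldots,G_j)\in\cB_{ka_j}$. Hence composition with $G$ preserves $\cB_c$, and $\cG_k$ is closed under composition. Solving for the components of $G^{-1}$ in order, the same two facts give $(G^{-1})_i\in\cB_{a_i}$.
\end{Pf}

\subsection{Maps intertwining polynomial cocycles}

Ergodicity is not used in this subsection.

\begin{proposition}\label{prop.rigidity}
Let $k>1$, and let $P,P'$ be regular cocycles. Let $\Gamma_x:V\to V$ be a measurable family of $C^k$ maps fixing $0$, with $D_0\Gamma_x$ invertible and $\Gamma_{\varphi x}\circ P_x=P'_x\circ\Gamma_x$. Then $\Gamma_x\in\cG_k$ almost everywhere. If $k>a_s/a_1$, then $\Gamma_x\in\cH^0$ almost everywhere.
\end{proposition}

\begin{Pf}
The cocycle $P$ acts on each quotient $V_j=W^1\oplus\cdots\oplus W^j$ of $V$. Define $\cB_c(V_j)$ as above, with $j$ in place of $s$. We prove the following by induction on $j$.

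\smallskip
\emph{Let $T$ be a linear cocycle on a finite-dimensional space $E$, with $\|(T^n_x)^{-1}\|\leq e^{cn+o(n)}$. Let $h_x:V_j\to E$ be a measurable family of $C^k$ maps with $h_x-T_x^{-1}h_{\varphi x}\circ P_x\in\cB_c(V_j)$. Then $h_x\in\cB_c(V_j)$ almost everywhere.}
\smallskip

By iteration, $h_x-(T^n_x)^{-1}h_{\varphi^nx}\circ P^n_x\in\cB_c(V_j)$ for all $n\geq 0$. By recurrence, for almost every $x$ the norms $\|h_{\varphi^nx}\|_{k,B}$ are bounded along some sequence $n\to\infty$. If $c\geq ka_j$, there is nothing to prove. If $j=0$ and $c<0$, then $\cB_c(V_0)=0$, and passing to the limit along this sequence gives $h_x=0$.

Suppose $j\geq1$ and $c<ka_j$. A function lies in $\cB_c(V_j)$ exactly when it is a polynomial in $u_j$ whose coefficients of degree $m$ lie in $\cB_{c-ma_j}(V_{j-1})$, for each $m$. Its degree is then less than $r=\lceil k\rceil$. Write $\Delta_yh=h(\cdot+y)-h$. For $y\in W^j$ we have $P^n_x(u+y)=P^n_x(u)+y_n$ in $V_j$, where $y_n=A^n_{j,x}y$. Also $P^n_x(u)\to0$ by (\ref{eqn.growth}). Along our sequence,
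$$\Delta_y^rh_x(u)=(T^n_x)^{-1}(\Delta^r_{y_n}h_{\varphi^nx})(P^n_xu)=O\big(e^{(c-ka_j)n+o(n)}\big)\longrightarrow0.$$
So $h_x$ is a polynomial in $u_j$ of degree less than $r$. By interpolation, its coefficients $h^{(m)}_x:V_{j-1}\to\Sym^m(W^j)^*\otimes E$ are $C^k$.

Suppose $h^{(m')}\in\cB_{c-m'a_j}(V_{j-1})$ for all $m'>m$. In the coefficient of degree $m$ of $h\circ P$, the contribution of $h^{(m')}$ is multiplied by a polynomial of weight $(m'-m)a_j$, so it lies in $\cB_{c-ma_j}(V_{j-1})$. Therefore $h^{(m)}$ satisfies the hypothesis on $V_{j-1}$, for the cocycle $\eta\mapsto T_x\circ\eta\circ A_{j,x}^{-1}$ and the constant $c-ma_j$. Descending induction on $m$ completes the inductive step.

Now take $h=\iota_i\circ\Gamma$, $T=\widehat P'_i$ and $c=a_i$. Then $h_{\varphi x}\circ P_x=T_xh_x$, and we obtain $\Gamma_i=\pi\circ h\in\cB_{a_i}$. If $k>a_s/a_1$, then $h$ is a polynomial of weight at most $a_i$. Its homogeneous part $h^b$ of weight $b<a_i$ satisfies $h^b_{\varphi^nx}=T^n_xh^b_x\circ(P^n_x)^{-1}$. By (\ref{eqn.growth}), this has norm at most $e^{(b-a_i)n+o(n)}$. Recurrence forces $h^b=0$ almost everywhere.
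\end{Pf}

\begin{remark}
For $1<k<a_s/a_1$, no finite-dimensional group can replace $\cG_k$. If $p:\BR\to W^s$ is smooth of period $a_1$, then the shear $u\mapsto u+|u_1|^{a_s/a_1}p(\ln|u_1|)$ is $C^k$ and commutes with $\Lambda^1$.
\end{remark}

\section{Mixed differences on shrinking boxes}\label{sec.differences}

Throughout this section, $k>1$ is not exceptional, $q=k+d>Q(k)$, and none of $k,d,q$ is an integer. Write $d=N+\tau$ with $N\in\BN$ and $0<\tau<1$. The letter $\kappa$ stands for $0$ or $k$. We allow $\widehat V=\oplus\widehat W^i$ to be any graded space, with a graded linear map $\pi:\widehat V\to V$ of norm at most $1$. Constants implied by $\lesssim$ depend only on $a,k,q$, the dimensions, and the number $\epsilon$ chosen in subsection \ref{sec.cohomological}.

\subsection{The function spaces}

An \emph{$\alpha$-difference} is an operator $\Delta=\Delta_{y_1}\cdots\Delta_{y_{|\alpha|}}$ having $\alpha_l$ of its steps in $\widehat W^l$, for each $l$. For a set $S$ of indices, put $y_S=\sum_{p\in S}y_p$ and $\Delta_S=\prod_{p\in S}\Delta_{y_p}$. If $f$ is defined on $B\subset \widehat V$, then $\Delta f$ is defined on the convex set $B_\Delta=\bigcap_S(B-y_S)$. Let
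$$[f]_{\alpha,\kappa}=\sup\{\|\Delta f\|_{\kappa,B_\Delta}\ :\ \Delta\text{ is an $\alpha$-difference}\}.$$
For $\beta\leq\alpha$, and for $T$ linear and graded with $\|T\|\leq1$,
\begin{equation}\label{eqn.monotone}
[f]_{\alpha,\kappa}\leq2^{|\alpha-\beta|}[f]_{\beta,\kappa},\qquad [f\circ T]_{\alpha,\kappa}\leq[f]_{\alpha,\kappa}.
\end{equation}
Fix the integer $\ell=\lfloor a_s/a_1\rfloor+1$, and let $\cI=\{0,\ldots,\ell\}^s$.

\begin{definition}
The Banach space $\cY^\kappa$ consists of the measurable families of $C^\kappa$ maps $Z_x:B\subset\widehat V\to V$ with
$$\|Z\|_{\cY^\kappa}=\sup_x\ \sup_{t\geq0}\ \max_{\alpha\in\cI}\ e^{t\omega(\alpha)}\,[Z_x\circ\Lambda^t]_{\alpha,\kappa}<\infty.$$
Here $x$ ranges over a fixed invariant conull set.
\end{definition}

Since $k\notin\BN$, bounds on $C^k$ norms pass to uniform limits. Hence the closed unit ball of $\cY^k$ is closed in $\cY^0$.

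\subsection{Stability under composition}

We use some standard H\"older estimates (compare \cite{lo}), which are uniform over convex open sets $\Omega\subset B$. First, $C^\kappa(\Omega)$ is a Banach algebra, up to a constant. Second, if $\Phi,\Phi':\Omega\to2B$ have $C^k$ norms $\lesssim1$, then
\begin{equation}\label{eqn.holder}
\|g\circ\Phi\|_\kappa\lesssim\|g\|_{\kappa,2B},\qquad
\|g\circ\Phi-g\circ\Phi'\|_\kappa\lesssim\|g\|_{\kappa+\tau,3B}\,\|\Phi-\Phi'\|_\kappa^\tau.
\end{equation}
The first of these is the chain rule. For the second, let $\|g\|_{\kappa+\tau,3B}=1$, and let $g_\rho$ be the mollification of $g$ at scale $\rho\leq1$. On $2B$ we have $\|g-g_\rho\|_\kappa\lesssim\rho^\tau$ and $\|Dg_\rho\|_\kappa\lesssim\rho^{\tau-1}$. So the left side is $\lesssim\rho^\tau+\rho^{\tau-1}\|\Phi-\Phi'\|_\kappa$, and we take $\rho=\min\{1,\|\Phi-\Phi'\|_\kappa\}$.

Call a $C^q$ map \emph{flat} if its derivatives of orders $0,\ldots,\lfloor q\rfloor$ vanish at $0$. For such a map, Taylor's formula gives
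\begin{equation}\label{eqn.flat}
\|(D^rg)(\rho\,\cdot)\|_{q-r,3B}\lesssim\rho^{q-r}\|g\|_{q,3B}\qquad(0<\rho\leq1,\ 0\leq r\leq q).
\end{equation}

\begin{proposition}\label{prop.composition}
Let $\|Z\|_{\cY^k}\leq1$, and put $\Phi=(\pi+Z_x)\circ\Lambda^t$ for some $x$ and $t\geq0$. Let $\alpha\in\cI$. With norms of $g$ taken on $3B\subset V$:
\begin{enumerate}
\item $[g\circ\Phi]_{\alpha,\kappa}\lesssim\|g\|_{\kappa+d}\,e^{-t\nu(\alpha)}$;
\item if $g$ is flat, then $[g\circ\Phi]_{\alpha,k}\lesssim\|g\|_{q}\,e^{-t\omega(\alpha)}$;
\item if $\{g_x\}$ is a measurable family with values in $\End(V)$, and $Y\in\cY^\kappa$, then
$$\|(g\circ(\pi+Z))\cdot Y\|_{\cY^\kappa}\lesssim\sup_x\|g_x\|_{\kappa+d}\,\|Y\|_{\cY^\kappa}.$$
\end{enumerate}
\end{proposition}

\begin{Pf}
Put $\rho=e^{-a_1t}$. Since $\omega(0)=ka_1$, the map $\Phi/\rho$ has values in $2B$ and bounded $C^k$ norm. Differences of order at least two annihilate $\pi\circ\Lambda^t$, and $\omega(\be_l)>a_l\geq\nu(\be_l)$. Therefore
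\begin{equation}\label{eqn.Phi}
[\Phi]_{\be_l,k}\lesssim e^{-a_lt},\qquad[\Phi]_{\beta,k}\lesssim e^{-t\nu(\beta)}\quad(\beta\in\cI).
\end{equation}
We prove (1), together with the same bound multiplied by $\rho^k$ when $g$ is flat and $\kappa=k$. This gives (2), because $\omega\leq ka_1+\nu$. Normalize $\|g\|_{\kappa+d}=1$.

\medskip
\emph{Step 1: Reduction to $|\alpha|\leq N+1$.}
If $|\alpha|>N+1$, let $\alpha'\leq\alpha$ retain the $N+1$ steps of largest index. Then $\sigma(\alpha')=\sigma(\alpha)$. For each $j$, either $\alpha'_{>j}=\alpha_{>j}$ or $\alpha'_{>j}\cdot a=\alpha'\cdot a\geq\sigma(\alpha)$. Thus $\nu(\alpha')\geq\nu(\alpha)$, and by (\ref{eqn.monotone}) it is enough to treat $\alpha'$.

\medskip
\emph{Step 2: The case $|\alpha|\leq N$.}
We have the rules
\begin{align*}
\Delta_y(f_1f_2)&=(\Delta_yf_1)\,f_2(\cdot+y)+f_1\,\Delta_yf_2,\\
\Delta_y(g\circ\Psi)&=\int_0^1Dg(\Psi+\theta\Delta_y\Psi)\,\Delta_y\Psi\,d\theta.
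\end{align*}
By induction, they express $\Delta(g\circ\Phi)$ as a sum of boundedly many averages of terms
\begin{equation}\label{eqn.faa}
(D^rg\circ\Phi_*)\,[\Delta_{S_1}\Phi,\ldots,\Delta_{S_r}\Phi].
\end{equation}
Here $S_1,\ldots,S_r$ partition the steps, each argument may be translated by a sum of steps outside its own block, and $\Phi_*$ is a convex combination of the translates $\Phi(\cdot+y_S)$. By (\ref{eqn.Phi}) and subadditivity of $\nu$, the product of the norms of the arguments is $\lesssim e^{-t\nu(\alpha)}$. Since $r\leq N$, (\ref{eqn.holder}) gives $\|D^rg\circ\Phi_*\|_\kappa\lesssim1$. In the flat case, apply (\ref{eqn.holder}) to $(D^rg)(\rho\,\cdot)$ and $\Phi_*/\rho$ instead. By (\ref{eqn.flat}), the bound improves to $\rho^{q-r}\leq\rho^k$.

\medskip
\emph{Step 3: The case $|\alpha|=N+1$.}
Let $y\in\widehat W^l$ be a step of least index. Expand the other $N$ differences as in (\ref{eqn.faa}), and then apply $\Delta_y$. We obtain terms of the form (\ref{eqn.faa}) with $r\leq N$, which are bounded as before, and terms
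$$\big(\Delta_y(D^Ng\circ\Phi_*)\big)\,[\Delta_{y_1}\Phi,\ldots,\Delta_{y_N}\Phi],$$
again with translated arguments. By (\ref{eqn.holder}) and (\ref{eqn.Phi}), the first factor has norm $\lesssim e^{-\tau a_lt}$. In the flat case, its norm is $\lesssim\rho^{k+\tau}(e^{-a_lt}/\rho)^\tau=\rho^ke^{-\tau a_lt}$. The arguments contribute $e^{-t(\alpha-\be_l)\cdot a}$. As $(\alpha-\be_l)\cdot a+\tau a_l=\sigma(\alpha)\geq\nu(\alpha)$, parts (1) and (2) follow.

Part (3) follows from (1), the product rule, and the second inequality of proposition \ref{prop.rates} (1).
\end{Pf}

\subsection{Digression: polynomial approximation}

The following is a form of Whitney's inequality for mixed differences; see \cite{du} for $L^p$ versions. We include a proof, by the classical device of Steklov means.

\begin{proposition}\label{prop.whitney}
There are linear operators $\Pi^\alpha:C^0(B)\to C^0(\frac12B)$, for $\alpha\in\cI$, such that:
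\begin{enumerate}
\item $\sum_\alpha\Pi^\alpha f=f$ on $\frac12B$;
\item $\|\Pi^\alpha f\|_{\kappa,\frac12B}\lesssim[f]_{\alpha,\kappa}$;
\item whenever $\alpha_l<\ell$, the function $\Pi^\alpha f$ is a polynomial of degree at most $\alpha_l$ in the variable $v_l\in\widehat W^l$.
\end{enumerate}
\end{proposition}

\begin{Pf}
We first work in one variable $v_l$. Let $J$ be the average of the translations over a coordinate cube $[0,\eta]^{\dim\widehat W^l}$, with $\eta$ small. For $1\leq m\leq\ell$, put $J_m=1-(1-J^m)^m$. Both $1-J^m$ and each coordinate derivative of $J$ are integrals of translates of first differences. Hence $1-J_m$ is an integral of translates of $m$th differences. The same is true of each derivative of order $m$ of $J_m$, since $J_m$ is $J^m$ times a polynomial in $J$.

Let $T_mf$ be the Taylor polynomial of degree $m-1$ of $J_mf$ at $v_l=0$, and put $T_0=0$. By Taylor's formula with integral remainder, $(1-T_m)f$ is an integral, against a fixed finite signed measure, of functions
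\begin{equation}\label{eqn.steklov}
p(v_l)\,(\Delta f)(v_1,\ldots,\theta v_l+y,\ldots,v_s).
\end{equation}
Here $p$ is a monomial of degree at most $\ell$, $\Delta$ is an $m\be_l$-difference, $0\leq\theta\leq1$, and $y$ and the steps are $O(\eta)$. For small $\eta$, these functions are defined when $|v_l|<1/2$.

Set $\Pi_l^m=T_{m+1}-T_m$ for $m<\ell$, and $\Pi^\ell_l=1-T_\ell$. These operators sum to the identity. An $(m+1)$st difference is a difference of two translates of an $m$th difference, so $\Pi^m_l$ is also an integral of expressions (\ref{eqn.steklov}) of order $m$. Operators in different variables commute, and $\Pi^\alpha=\prod_l\Pi_l^{\alpha_l}$ has the three properties.
\end{Pf}

\subsection{The cohomological equation}\label{sec.cohomological}

Let $\cI_i=\{\alpha\in\cI: w(\alpha)>a_i\}$. By proposition \ref{prop.rates} (2), we can fix $0<\epsilon<1/2$ and $\gamma>0$ such that, for all $i$,
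\begin{equation}\label{eqn.gap}
\begin{aligned}
(1-\epsilon)\,\omega(\alpha)&\geq(1+\epsilon)a_i+\gamma &&\text{if }\alpha\in\cI_i,\\
(1+\epsilon)\,w(\alpha)&\leq(1-\epsilon)a_i-\gamma &&\text{if }\alpha\in\cI\setminus\cI_i.
\end{aligned}
\end{equation}
Let $A_x=\oplus A_{i,x}$ and $L_x=\oplus L_{i,x}$ be measurable graded linear cocycles on $V$ and $\widehat V$, such that
\begin{equation}\label{eqn.singular}
A_{i,x}\text{ and }L_{i,x}\text{ have singular values in }[e^{-(1+\epsilon)a_i},\,e^{-(1-\epsilon)a_i}].
\end{equation}
Define $(UZ)_x=A_x^{-1}Z_{\varphi x}\circ L_x$.

\begin{proposition}\label{prop.linear}
There is a linear operator $\cS$ on $\cY^0$, acting separately on the $W^i$-components, such that $(1-U)\cS g=g$ and $\|\cS g\|_{\cY^\kappa}\lesssim\|g\|_{\cY^\kappa}$ for $\kappa=0,k$. For each $\alpha$-difference $\Delta$ with $\alpha\in\cI_i$,
\begin{equation}\label{eqn.forward}
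\Delta(\cS g)_i=\sum_{n\geq0}\Delta U^ng_i.
\end{equation}
\end{proposition}

\begin{Pf}
Let $g$ have values in $W^i$, with $\|g\|_{\cY^\kappa}\leq1$. The construction below is linear, preserves measurability, and does not depend on $\kappa$. By (\ref{eqn.singular}), for $n\geq0$,
$$L^n_x\Lambda^t=\Lambda^{t+(1-\epsilon)n}T,\qquad (L^n_x)^{-1}\Lambda^t=\Lambda^{t-(1+\epsilon)n}T',$$
where $T,T'$ are graded of norm at most $1$. So (\ref{eqn.monotone}), (\ref{eqn.gap}) and $\omega\leq w$ give
\begin{align}
[(U^ng)\circ\Lambda^t]_{\alpha,\kappa}&\leq e^{-\gamma n}e^{-t\omega(\alpha)}&&\text{if }\alpha\in\cI_i,\ t\geq0,\label{eqn.fwd}\\
[(U^{-n}g)\circ\Lambda^t]_{\alpha,\kappa}&\leq e^{-\gamma n}e^{-t\omega(\alpha)}&&\text{if }\alpha\in\cI\setminus\cI_i,\ t\geq(1+\epsilon)n.\label{eqn.bwd}
\end{align}

For each $\beta\in\cI\setminus\cI_i$, choose $j=j(\beta)$ with $w(\beta)=ka_j+\beta_{>j}\cdot a<a_i$. Say that a function has \emph{type $\beta$} if it is a polynomial of degree at most $\beta_l$ in $v_l$, for every $l>j$. For these $l$ we have $\beta_l<\ell$, so $\Pi^\beta f$ always has type $\beta$. If $\alpha\in\cI_i$, then $ka_j+\alpha_{>j}\cdot a>a_i$, so $\alpha_l>\beta_l$ for some $l>j$. Thus $\alpha$-differences with $\alpha\in\cI_i$ annihilate functions of type $\beta$.

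\medskip
\emph{Step 1: The forward sum.}
By (\ref{eqn.fwd}) and proposition \ref{prop.whitney}, the series
$$h^+=\sum_{n\geq0}\ \sum_{\alpha\in\cI_i}\Pi^\alpha U^ng$$
converges in $C^\kappa(\frac12B)$, with norm $\lesssim1$. Its $n$th term differs from $U^ng$ by a sum of functions of types $\beta\notin\cI_i$. Hence $\Delta h^+=\sum_{n\geq 0}\Delta U^ng$ for each $\alpha$-difference with $\alpha\in\cI_i$. As $L_x$ is graded, it follows that $\Delta Uh^+=\sum_{n\geq1}\Delta U^ng$. So all these differences annihilate
$$b=g-(1-U)h^+$$
on $\frac12B$. Apply proposition \ref{prop.whitney}, rescaled to $\frac12B$. On $\frac14B$ we obtain $b=\sum_{\beta\notin\cI_i}b_\beta$, where $b_\beta$ has type $\beta$ and $C^\kappa$ norm $\lesssim1$.

\medskip
\emph{Step 2: The backward sum.}
Write $b_\beta$ as a polynomial in $v_{j+1},\ldots,v_s$, where $j=j(\beta)$. By interpolation, its coefficients are functions of $(v_1,\ldots,v_j)$ with $C^\kappa$ norms $\lesssim1$. Multiply them by a fixed smooth cutoff, equal to $1$ on the ball of radius $1/8$ and compactly supported in the ball of radius $1/4$. This gives a function $\tilde b_\beta$ of type $\beta$ on all of $\widehat V$, equal to $b_\beta$ on $\frac18B$.

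Composition with $(L^n)^{-1}$ multiplies the $C^\kappa$ norms of the coefficients by at most $e^{(1+\epsilon)ka_jn}$. It multiplies those of the monomials, on $B$, by $\lesssim e^{(1+\epsilon)(\beta_{>j}\cdot a)n}$. Therefore
$$\|U^{-n}\tilde b_\beta\|_{\kappa,B}\lesssim e^{-(1-\epsilon)a_in}\,e^{(1+\epsilon)w(\beta)n}\leq e^{-\gamma n}.$$
The sum $h^-=-\sum_\beta\sum_{n\geq1}U^{-n}\tilde b_\beta$ converges, and $(1-U)h^-=b$ on $\frac18B$. It is annihilated by the $\alpha$-differences with $\alpha\in\cI_i$.

Choose $n_0$ with $e^{-(1-\epsilon)a_1n_0}\leq1/8$, and define on $B$
$$\cS g=h=\sum_{0\leq n<n_0}U^ng+U^{n_0}(h^++h^-).$$
Then $(1-U)h=g$, $\|h_x\|_{\kappa,B}\lesssim1$, and (\ref{eqn.forward}) holds.

\medskip
\emph{Step 3: Decay of the differences of $h$.}
For $\alpha\in\cI_i$, the required bound follows from (\ref{eqn.forward}) and (\ref{eqn.fwd}). For $\alpha\notin\cI_i$, let $n=\lfloor t/(1+\epsilon)\rfloor$. Iterating the equation gives
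$$h=U^{-n}h-\sum_{r=1}^nU^{-r}g\qquad\text{on }\Lambda^tB.$$
The sum is controlled by (\ref{eqn.bwd}). For the first term, (\ref{eqn.monotone}) and (\ref{eqn.gap}) give
$$[(U^{-n}h)\circ\Lambda^t]_{\alpha,\kappa}\lesssim e^{-(1-\epsilon)a_in}\sup_x\|h_x\|_{\kappa,B}\lesssim e^{-t\omega(\alpha)}.$$
Hence $\|h\|_{\cY^\kappa}\lesssim1$.
\end{Pf}

\section{Normal forms and geometric structures on the fibers}

\subsection{Preparation of the cocycle}

The first reduction is the usual normalization of a finite jet in Lyapunov charts; compare \cite{lilu,ks}.

\begin{proposition}\label{prop.prepare}
Let $F$ be a tempered $C^q$ contraction with $q>1$, and let $0<\epsilon<1/2$ and $\delta>0$. On an invariant conull set there is a measurable family of smooth embeddings $\Theta_x:(3B,0)\to(V,0)$ such that, on $3B$,
$$\Theta_{\varphi x}^{-1}\circ F_x\circ\Theta_x=P_x+R_x,\qquad P_x=A_x+p_x,\quad A_x=D_0P_x,$$
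with the following properties:
\begin{enumerate}
\item $P$ is a regular cocycle in $\cH^0$, each $P_x$ has degree at most $q$, and $R_x$ is flat;
\item $\|p_x\|_{q+1,3B}\leq\delta$ and $\|R_x\|_{q,3B}\leq\delta$;
\item $A_x$ and $L_x=\widehat P_x$ satisfy (\ref{eqn.singular});
\item for $0<c\leq 3$, the set $\Theta_x(cB)$ contains a ball about $0$ whose radius has tempered reciprocal.
\end{enumerate}
\end{proposition}

\begin{Pf}
Let $\eta>0$ be small. The Oseledets--Pesin reduction theorem \cite[Thm S.2.10]{kh} gives linear changes of coordinates, tempered along with their inverses, after which $A_x=D_0F_x$ is graded and $A_{i,x}$ has singular values in $[e^{-a_i-\eta},e^{-a_i+\eta}]$.

We treat the degrees $r=2,\ldots,\lfloor q\rfloor$ in turn. Conjugation by $\id+h_x$, with $h_x$ homogeneous of degree $r$, leaves the terms of lower degree unchanged. It adds $A_x(h-U_0h)_x$ to the term of degree $r$, where $(U_0h)_x=A_x^{-1}h_{\varphi x}\circ A_x$. On $W^i$-valued polynomials of multidegree $\alpha$,
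$$\|U_0^{\pm1}\|\leq e^{\pm(a_i-\alpha\cdot a)+(r+1)\eta}.$$
If $\alpha\cdot a\neq a_i$ and $\eta$ is small, one of the series $\sum_{n\geq0}U_0^n$ and $-\sum_{n\geq1}U_0^{-n}$ inverts $1-U_0$ on tempered families. So the nonresonant terms of degree $r$ are removed by a tempered $h$. The new cocycle has tempered $C^q$ norm on a ball whose radius has tempered reciprocal, and we continue. At the end, let $P_x$ be the Taylor polynomial of degree $\lfloor q\rfloor$.

Finally, conjugate by the dilations $u\mapsto u/C'(x)$, where
$$C'(x)=\sup_{n\in\BZ}C(\varphi^nx)e^{-\eta|n|}$$
and $C\geq1$ is tempered. The function $C'\geq C$ is tempered, and it changes by a factor of at most $e^{\eta}$ under $\varphi^{\pm1}$. So the linear parts change by at most this factor, while the norms of the nonlinear parts are multiplied by $O(C^{1-\min\{q,2\}})$. For large enough $C$, the composite change of coordinates embeds $3B$, and (2) holds with $\delta$ as small as we please. If $\eta$ is small, the singular values of $A_{i,x}$ and $\widehat A_{i,x}$ lie in a compact subset of the interior of the interval in (\ref{eqn.singular}). Since $\widehat P_x-\widehat A_x=O(\delta)$, we obtain (3). All the changes are tempered, which gives regularity of $P$ and (4).
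\end{Pf}

\subsection{The main theorem}

By a \emph{flat connection} on a vector bundle over $\cU_x$ we mean a global frame, declared parallel, given up to a constant matrix. For $C^1$ frames this is the usual notion. Invariance under an element of the centralizer is meant on a conull set that depends on the element.

\begin{theorem}\label{thm.main}
Let $F$ be a tempered $C^q$ contraction. Suppose $k\geq1$ and $q>Q(k)$, or else $k=q>a_s/a_1$. On an invariant conull set, the basins $\cU_x$ are open, and there is a measurable family of $C^k$ diffeomorphisms $K_x:(V,0)\to(\cU_x,0)$ with the following properties.
\begin{enumerate}
\item The maps $P_x=K_{\varphi x}^{-1}\circ F_x\circ K_x$ are resonance polynomials of degree at most $Q(k)$, and they form a regular cocycle.
\item If $k>1$, the atlases $K_x\circ\cG_k$ are invariant under $Z^k(F)$, and they do not depend on the choice of a family satisfying (1). If $k>a_s/a_1$, the same is true of the atlases $K_x\circ\cH^0$.
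\item If $k>1$, the $C^{k-1}$ distributions $\cV^j_x=(K_x)_*W^{\geq j}$ are tangent to a $Z^k(F)$-invariant flag of $C^k$ foliations. Whenever (\ref{eqn.block}) holds, in particular for $j=i$, the bundles $\cV^j_x/\cV^{i+1}_x$ carry $Z^k(F)$-invariant flat connections with $C^{k-1}$ parallel frames.
\end{enumerate}
\end{theorem}

\begin{Pf}
\emph{Step 1: Local charts when $q>Q(k)$.}
To construct the charts, we may increase $k$ slightly and decrease $q$. By right continuity of $Q$, we can arrange that the assumptions of section \ref{sec.differences} hold and that $\lfloor q\rfloor$ is at most the original value of $Q(k)$. Take $\widehat V,\iota,\pi$ from subsection \ref{sec.resonance} and $\epsilon$ from (\ref{eqn.gap}). Apply proposition \ref{prop.prepare} with a small $\delta$, and write $\widetilde F=P+R$. We solve, on $B\subset\widehat V$,
\begin{equation}\label{eqn.lifted}
Z_{\varphi x}\circ L_x=\widetilde F_x\circ(\pi+Z_x)-P_x\circ\pi.
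\end{equation}
This equation is $(1-U)Z=-\cN(Z)$, where
$$\cN(Z)=A^{-1}\Big(R\circ(\pi+Z)+\int_0^1\big(Dp\circ(\pi+\theta Z)\big)\cdot Z\,d\theta\Big).$$
Let $Z,Z'$ lie in the unit ball of $\cY^k$. Parts (2) and (3) of proposition \ref{prop.composition} give $\|\cN(Z)\|_{\cY^k}\lesssim\delta$. Moreover,
$$\cN(Z)-\cN(Z')=A^{-1}\int_0^1\big(D(p+R)\circ(\pi+\theta Z+(1-\theta)Z')\big)\cdot(Z-Z')\,d\theta.$$
Since $d<q-1$, we have $\|D(p+R)\|_d\lesssim\delta$. Part (3) of the same proposition, with $\kappa=0$, gives
$$\|\cN(Z)-\cN(Z')\|_{\cY^0}\lesssim\delta\,\|Z-Z'\|_{\cY^0}.$$
The constants here and in proposition \ref{prop.linear} do not depend on $\delta$. So for small $\delta$, the map $-\cS\circ\cN$ preserves the closed unit ball of $\cY^k$ and contracts it in the complete metric induced from $\cY^0$. Its fixed point $Z$ solves (\ref{eqn.lifted}), and $\|Z\|_{\cY^k}\lesssim\delta$.

Fix a ball $B_0\subset\frac12B$ about $0$ in $V$ with $\iota(B_0)\subset B$, and set $\widetilde K_x=\id+Z_x\circ\iota$. For small $\delta$, this is a $C^k$ embedding of $B_0$, and $P_x(B_0)\subset B_0$. It fixes $0$, because $\omega(0)>0$, and its image contains $\frac12B_0$. Composing (\ref{eqn.lifted}) with $\iota$ gives
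\begin{equation}\label{eqn.local}
\widetilde K_{\varphi x}\circ P_x=\widetilde F_x\circ\widetilde K_x\qquad\text{on }B_0.
\end{equation}

\medskip
\emph{Step 2: Local charts when $k=q>a_s/a_1$.}
This case is Sternberg's classical limit argument, which we include for completeness. The estimate (\ref{eqn.flat}) and the chain rule bound in (\ref{eqn.holder}) hold for the $C^q$ norm also when $q$ is an integer. Choose $\epsilon$ so that $c=(1-2\epsilon)a_1$ satisfies $qc>(1+\epsilon)a_s$, and apply proposition \ref{prop.prepare}. Put $\Psi_n=e^{cn}\widetilde F^n_x$. If $\|\Psi_n\|_{q,B}\leq1$, then $\|\Psi_{n+1}\|_{q,B}\leq e^{-\epsilon a_1}+O(\delta)$. So for small $\delta$, all these norms are at most $1$. The map $E_x=\iota\circ\widetilde F_x-\iota\circ P_x$ is flat, with $C^q$ norm $O(\delta)$, and
$$(P^{n+1}_x)^{-1}\circ\widetilde F^{n+1}_x-(P^n_x)^{-1}\circ\widetilde F^n_x=\pi\,(L^{n+1}_x)^{-1}E_{\varphi^nx}\circ(e^{-cn}\Psi_n).$$
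The right side has $C^q$ norm $O(\delta e^{((1+\epsilon)a_s-qc)n})$. Hence $H_x=\lim(P^n_x)^{-1}\circ\widetilde F^n_x$ exists in $C^q(B)$, lies within $O(\delta)$ of the identity, and satisfies $H_{\varphi x}\circ\widetilde F_x=P_x\circ H_x$. Then $\widetilde K_x=H_x^{-1}$ on $B_0$ has the properties found in step 1, including (\ref{eqn.local}).

\medskip
\emph{Step 3: Global charts.}
By (\ref{eqn.growth}), the increasing sets $(P^n_x)^{-1}(B_0)$ exhaust $V$. On the $n$th of them, define
$$K_x=(F^n_x)^{-1}\circ\Theta_{\varphi^nx}\circ\widetilde K_{\varphi^nx}\circ P^n_x.$$
These definitions agree by (\ref{eqn.local}), and they give a $C^k$ open embedding of $V$. Its image lies in $\cU_x$, because the Lipschitz constants of $\Theta$ are tempered. By proposition \ref{prop.prepare} (4), the image contains a ball whose radius has tempered reciprocal. Every exponentially decaying orbit enters these balls, so the image equals $\cU_x$. This proves (1).

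\medskip
\emph{Step 4: Invariance.}
We return to the original $k$, and assume $k>1$. Let $(G,\psi)\in Z^k(F)$. For almost every $x$, the norms $\|G_{\varphi^nx}\|_{1,B}$ are bounded along some sequence $n\to\infty$. For $u\in\cU_x$, the points $F^n_{\psi x}(G_xu)=G_{\varphi^nx}(F^n_xu)$ are exponentially small along this sequence. By step 3, one of them lies in $\cU_{\varphi^n\psi x}$, so $G_xu\in\cU_{\psi x}$.

Thus $\Gamma_x=K_{\psi x}^{-1}\circ G_x\circ K_x$ is defined on $V$. It intertwines the regular cocycles $P_x$ and $P'_x=P_{\psi x}$, and proposition \ref{prop.rigidity} gives the invariance in (2). The same proposition applies to $K_x^{-1}\circ K'_x$ for a second family $K'$ satisfying (1). For (3), declare parallel the images under $K_x$ of the constant frames of $W^{\geq j}/W^{\geq i+1}$. Invariance follows from (2) and proposition \ref{prop.group}.
\end{Pf}

\subsection{Cocycles over flows}

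\begin{corollary}\label{cor.flows}
Let $\{\varphi^t\}$ be a measurable ergodic flow preserving $\mu$, where $\mu$ is not a point mass. Let $\{F^t_x\}$ be a measurable cocycle of $C^q$ diffeomorphisms of $V$ fixing $0$. Assume that
$$S(x)=\sup_{|t|\leq1}\ln^+\|F^t_x\|_{q,B}$$
is integrable, and that the Lyapunov exponents $-a_i$ are negative. Then theorem \ref{thm.main} holds for the flow and its centralizer, with (1) replaced by: $P^t_x=K_{\varphi^tx}^{-1}\circ F^t_x\circ K_x\in\cH^0$ for all $t$, and $P^1$ is regular.
\end{corollary}

\begin{Pf}
By Ambrose's theorem \cite{ambrose}, the flow is a special flow over an ergodic automorphism of a probability space $Y$, with roof function $\theta$ bounded away from $0$. After subdividing, we may assume $\theta\leq1$. By Fubini's theorem, $S\circ\varphi^{t_0}$ is integrable on $Y$ for some $t_0$. Moving the section by $t_0$, we may assume that $S$ is integrable on $Y$.

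The return cocycle $F^{\theta(y)}_y$ is then a tempered $C^q$ contraction, with exponents $-a_i\int\theta$. A common rescaling of the exponents does not change $Q$, $\cH^0$ or $\cG_k$. Take $K_y$ and $P_y$ from theorem \ref{thm.main}, and put $K_{\varphi^ty}=F^t_y\circ K_y$ for $0\leq t<\theta(y)$. In these charts, $F^t_x$ is the product of the $P_y$, or of their inverses, over the crossings of the section. The coefficients of $P_y$ are bounded, and the number of crossings up to time $t$ is asymptotic to $t/\int\theta$. Hence $P^1$ is regular over $\varphi^1$. Step 4 above, which does not use ergodicity, now applies to the time-one map.
\end{Pf}

\section{Sharpness of the threshold}

In this section $M$ is a point. Choose unit vectors $\xi_l\in W^l$, and write $z_l=\langle u_l,\xi_l\rangle$ and $\Lambda=\Lambda^1$. The obstruction will be a Weierstrass function
$$\mathcal W(z)=\sum_{n\geq n_0}\lambda^{-\theta n}\cos(\lambda^nz),\qquad\lambda>1.$$
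If $0<\theta<k$, it is not $C^k$ on any interval. Indeed, if $\phi$ is smooth and compactly supported with integral $1$, the Fourier transform of $\phi\mathcal W$ at $\lambda^n$ is asymptotic to $\frac12\lambda^{-\theta n}$. For a compactly supported $C^k$ function, it would be $O(\lambda^{-kn})$.

\begin{theorem}\label{thm.sharp}
Let $k=1$, or let $k>1$ be a point of continuity of $Q$, and let $1<q<Q(k)$. There is a $C^q$ diffeomorphism $F$ of $V$ with $F(0)=0$ and $D_0F=\Lambda$ whose germ at $0$ is not $C^k$ conjugate to any $C^\infty$ germ.
\end{theorem}

\begin{Pf}
If $Q(k)=k$, any such $F$ that is $C^q$ but not $C^k$ near $0$ will do. So assume $Q(k)>k$. If $k>1$, decrease it slightly so that it is not exceptional and still $q<Q(k)$. By proposition \ref{prop.Q}, there is a maximizing triple $(i,j,m)$ that either equals $(s,s,0)$ or has $j<i$. The second case occurs only for $k>1$. Put
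$$\lambda=e^{a_j-a_1},\qquad\theta=\frac{(q-|m|)a_j-a_i+m\cdot a}{a_j-a_1}=k-\frac{a_j\,(Q(k)-q)}{a_j-a_1}.$$
We are free to increase $q$ toward $Q(k)$, so assume $q\notin\BN$ and $0<\theta<k$.

\medskip
\emph{Step 1: The map.}
For $j<l<i$, choose $\chi_l\in C_c^\infty(\BR)$ equal to $z^{m_l}$ on $[-1,1]$. Let $\chi\in C_c^\infty(0,\infty)$, to be specified below. Define
\begin{gather*}
g_0(u)=\cos(z_1)\,\chi(z_j)\prod_{j<l<i}\chi_l(z_l),\qquad g(u)=\sum_{n\geq n_0}e^{-qa_jn}g_0(e^{a_jn}u),\\
F(u)=\Lambda\big(u+g(u)\xi_i\big).
\end{gather*}
All derivatives of $g_0$ are bounded and $q\notin\BN$, so $g$ is $C^q$. To estimate an increment of length $\rho$ of its top derivative, split the sum where $e^{-a_jn}=\rho$. Each summand vanishes near $0$, so $g$ is flat. For large $n_0$, the derivative of $g$ is uniformly small, and $F$ is a contracting diffeomorphism of $V$.

Suppose the germ of $F$ is $C^k$ conjugate to a $C^\infty$ germ. By Sternberg's theorem \cite{sternberg}, a $C^\infty$ germ with linear part $\Lambda$ is smoothly conjugate to a resonance polynomial, by a map tangent to the identity. So there are $P\in\cH^0$ and a $C^k$ germ $H$ with $D_0H=\id$ and $H\circ F=P\circ H$. This equation extends $H$ to a $C^k$ diffeomorphism of $V$.

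\medskip
\emph{Step 2: The triple $(s,s,0)$.}
Take $\chi$ equal to $1$ near $1$ and supported in $(e^{-a_s/2},e^{a_s/2})$. Let $u=z\xi_1$ and $u'=u+\xi_s$. Then $F^n(u)=\Lambda^nu$. If $n_0$ is large, induction gives
$$F^n(u')=\Lambda^nu+e^{-a_sn}\Big(1+\sum_{n_0\leq r<n}\lambda^{-\theta r}\cos(\lambda^rz)\Big)\xi_s.$$
Indeed, the expression in parentheses stays in the set where $\chi=1$, so only the $n$th summand of $g$ can be nonzero at $F^n(u')$. Since $H$ is $C^1$,
$$P^n(Hu')-P^n(Hu)=e^{-a_sn}\big((1+\mathcal W(z))\xi_s+o(1)\big).$$
If $l$ is the least index with $H_l(u')\neq H_l(u)$, then the $l$th component of the left side is $e^{-a_ln}(H_l(u')-H_l(u))$. Hence $l=s$, and
$$H(z\xi_1+\xi_s)-H(z\xi_1)=(1+\mathcal W(z))\xi_s.$$
This is impossible, because $H$ is $C^k$.

\medskip
\emph{Step 3: A triple with $j<i$.}
Choose a nonintegral $k_0\in(1,k)$ such that $[k_0,k]$ contains no exceptional value. Increase $q$ so that $Q(k_0)<q<Q(k)$ and $q,\,q-k_0\notin\BN$. We use section \ref{sec.differences} with $k_0$ in place of $k$, and with $\widehat V=V$, $\pi=\id$ and $A=L=\Lambda$. Let $\alpha=m+\ell\be_j\in\cI$. Then
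\begin{equation}\label{eqn.alpha}
k_0a_l+\alpha_{>l}\cdot a>a_i\qquad\text{for }0\leq l\leq s.
\end{equation}
For $l\geq j$ this is admissibility at the nonexceptional value $k_0$, and for $l<j$ it follows from $\ell a_j>a_s$. In particular $\alpha\in\cI_i$.

By proposition \ref{prop.composition} (2) with $Z=0$, we have $g\xi_i\in\cY^{k_0}$. Proposition \ref{prop.linear} gives a real $C^{k_0}$ function $h$ on $B$ such that, for all $\alpha$-differences,
$$h-e^{a_i}h\circ\Lambda=g,\qquad\Delta h=\sum_{n\geq0}e^{a_in}\Delta(g\circ\Lambda^n).$$
The function $g$ depends only on $u_1,\ldots,u_{i-1}$, and $\alpha_l=0$ for $l\geq i$. Setting the other variables to zero, we may assume that $h$ also depends only on $u_1,\ldots,u_{i-1}$. Extend $h$ to $V$ by the first equation. Then $H^0=\id+h\xi_i$ conjugates $F$ to $\Lambda$. By proposition \ref{prop.rigidity}, $H\circ(H^0)^{-1}\in\cG_{k_0}$. Thus
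$$H_i(u)=T\big(u_i+h(u)\xi_i\big)+b(u_1,\ldots,u_{i-1}),$$
where $T$ is linear and invertible, and $b$ lies in the space $\cB_{a_i}$ defined by $k_0$. By (\ref{eqn.alpha}), every $\alpha$-difference annihilates $b$. Hence $\Delta H_i=(\Delta h)\,T\xi_i$, and $\Delta h$ must be $C^k$.

It remains to choose $\Delta$ and $\chi$. For $l>j$, take all $m_l$ steps equal to $\eta\xi_l$, with $\eta>0$ small. In $W^j$, take steps $t_1\xi_j,\ldots,t_\ell\xi_j$, with the $t_p$ small and positive. Write $t_S=\sum_{p\in S}t_p$, and let $t_*$ be the full sum. For a generic choice, $e^{ra_j}t_S=t_*$ with $r\in\BZ$ holds only when $r=0$ and $S$ is the full set. The nonzero numbers $e^{ra_j}t_S$ have no accumulation point in $(0,\infty)$. So we can take $\chi(t_*)=1$, with $\chi$ vanishing at all the others.

Each summand of $g\circ\Lambda^n$ is a product of functions of one variable, so its difference at $z\xi_1$ factors. By the choice of $\chi$, the factor in $z_j$ is $1$ for the $n$th summand and $0$ for the others. In the $n$th summand, the factor in $z_l$, for $j<l<i$, is $m_l!\,\eta^{m_l}e^{m_l(a_j-a_l)n}$. Therefore, for $|z|<1$,
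$$\Delta h(z\xi_1)=\eta^{|m|}\prod_l m_l!\ \sum_{n\geq n_0}e^{(a_i-qa_j+|m|a_j-m\cdot a)n}\cos(\lambda^nz).$$
This is a nonzero multiple of $\mathcal W(z)$, which is a contradiction.
\end{Pf}

Since $Q$ is strictly increasing with finitely many jumps, theorems \ref{thm.main} and \ref{thm.sharp} determine the optimal regularity. For $q>2-a_1/a_s$, the supremum of the $k$ for which all tempered $C^q$ contractions with a given spectrum have $C^k$ normal forms is $\sup\{k\geq1:Q(k)<q\}$.

\begin{corollary}\label{cor.uniform}
Let $k\geq1$ and $s\geq2$ be integers, and put $q_*=(s-1)(k-1)+2$. Every tempered $C^{q_*}$ contraction with $s$ distinct exponents has $C^k$ charts as in theorem \ref{thm.main}. For each $1<q<q_*$, some $C^q$ contraction of $\BR^s$ with $s$ distinct exponents is not locally $C^k$ conjugate to a polynomial.
\end{corollary}

\begin{Pf}
The triple $(s,s,0)$ contributes less than $k+1\leq q_*$ to $Q(k)$. Let $(i,j,m)$ be admissible with $j<i$. At most $s-3$ entries of $m$ are nonzero, namely those with $j<l<i$. For these, $m_la_l<a_i-m_{>l}\cdot a\leq ka_l$, so $m_l\leq k-1$. The fraction in (\ref{eqn.Q}) is less than $k$. So the contribution is less than $2k+(s-3)(k-1)=q_*$. Hence $Q(k)<q_*$, and theorem \ref{thm.main} applies.

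For the converse, we find spectra with $Q(k)$ close to $q_*$. If $k=1$ or $s=2$, let $a_1/a_s\to0$. Otherwise, take $a_1$ small and $a_2=1$, and choose successively
$$a_l>k+(k-1)\sum_{3\leq p<l}a_p\qquad(3\leq l<s).$$
Put $m=(k-1)\sum_{3\leq l<s}\be_l$ and $a_s=k-a_1+m\cdot a$. Then $(s,2,m)$ is admissible, with all inequalities strict, and it contributes $q_*-(k+1)a_1$. When $k\geq2$, a small generic perturbation of any of these spectra makes $k$ nonexceptional. Theorem \ref{thm.sharp} now gives the examples.
\end{Pf}

\end{document}
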